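\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{ht}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ab}{\mathfrak{a}}

\begin{document}

\title[Cohomology of the Morava stabilizer groups]
{Growth of the cohomology of the Morava stabilizer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the total rank of the mod $p$ cohomology of the strict Morava
stabilizer group of height $n$. For $p>n(n+1)/2$ it lies between
$n^{n/2}e^{\kappa n^2}$ and $n!\,2^{n(n+1)/2}$, where $\kappa=0.1986\ldots$ is
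Sudler's constant. A formula for this rank at all heights was conjectured by
A.~Salch. We show that the formula is false for every $n\ge200$ and every
$p>n(n+1)/2$, and that it is too small by a factor exponential in $n^2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{}

Let $p$ be a prime and $S_n$ the strict Morava stabilizer group of height $n$,
that is, the maximal pro-$p$ subgroup of the multiplicative group of the central
division algebra over $\Q_p$ with invariant $1/n$. The total rank of its
continuous cohomology is the number
\begin{equation*}
  r(n,p)=\sum_{s\ge0}\dim_{\F_p}H^s(S_n,\F_p).
\end{equation*}
This cohomology is the starting point for computations in $K(n)$-local stable
homotopy theory. For instance, if the Smith--Toda complex $V(n-1)$ exists, then
$r(n,p)$ is the size of one period of the $E_2$-term converging to
$\pi_*L_{K(n)}V(n-1)$. The cohomology of the corresponding group scheme over
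$\F_p$ has the same rank; see \cite[6.2]{Ra2}.

For $p>n+1$ the rank is finite, but few of its values are known. At large primes
it equals $2$, $12$, $152$ for $n=1,2,3$ (see \cite{Ra1} and \cite[6.3]{Ra2}),
and the value $3440$ for $n=4$ was announced by Salch \cite{S1}. For all $n$ and
all $p$ large with respect to $n$, Kang and Salch \cite{KS} computed the part of
the cohomology fixed by $\F_{p^n}^\times$, which has rank $2^n$. According to
\cite{KS}, the whole cohomology has been described only for $n\le4$.

Define integers $a_n$ by the functional equation
\begin{equation}\label{eq:A}
  A(t)=\sum_{m\ge0}\frac{t^m}{m!}\,A(t)A(2t)\cdots A(mt),
  \qquad A(t)=\sum_{n\ge0}a_n\frac{t^n}{n!},
\end{equation}
so that $a_0,a_1,\ldots=1,1,3,19,215,4016,\dots$ Salch
\cite[Conjecture 4.0.1]{S1} conjectured that
\begin{equation}\label{eq:conj}
  r(n,p)=2^na_n\qquad\text{for all $n$ and all }p>n+1.
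\end{equation}
This agrees with the four values listed above.

We determine the order of growth of $\log r(n,p)$ at large primes. Put
\begin{equation*}
  \kappa=\max_{0<a<2\pi}\ \frac1a\int_0^a\log\Bigl(2\sin\frac x2\Bigr)dx
  =0.1986\ldots
\end{equation*}
We prove that for $n\ge2$ and $p>n(n+1)/2$
\begin{equation}\label{eq:main}
  n^{n/2}\,e^{\kappa n^2}\ \le\ r(n,p)\ \le\ n!\;2^{n(n+1)/2}.
  \tag{$*$}
\end{equation}
In particular, $\log r(n,p)$ is of order $n^2$, uniformly in these $p$. The
conjectured numbers satisfy
\begin{equation}\label{eq:an}
  3^{n(n-3)/6}\ \le\ a_n\ \le\ (n+1)^{n-1}\,3^{n(n-1)/6}.
  \tag{$**$}
\end{equation}
Since $\frac16\log3=0.1831\ldots$ is less than $\kappa$, conjecture
\eqref{eq:conj} is false. More precisely, we obtain
\begin{equation}\label{eq:false}
  r(n,p)>2^na_n\qquad\text{for all $n\ge200$ and all }p>n(n+1)/2.
  \tag{$*{*}*$}
\end{equation}
So the conjecture cannot be repaired by discarding finitely many heights and, at
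each remaining height, finitely many primes.

\subsection{}

At large primes, the cohomology of $S_n$ is computed by the exterior algebra of
a nilpotent Lie algebra $L$ of dimension $n^2$. This Lie algebra is graded by
the affine root lattice of type $A_{n-1}$, a grading which the group does not
have. The graded Euler characteristic of the exterior algebra is, up to a simple
factor, Cherednik's kernel from the theory of Macdonald polynomials. The
specialization of the kernel by the heights of roots is the $n$th power of
$(1-z)(1-z^2)\cdots(1-z^n)$, and a suitable point $z$ of the unit circle gives
the lower bound in \eqref{eq:main}.

\begin{remark}
The Lie algebra $L$ is a form of Ravenel's $L(n,n)$. The spectral sequence from
its cohomology to that of $S_n$ is due to Ravenel \cite{Ra1}; it is also a
consequence of Lazard's theory \cite{L}, see \cite{So}. Salch \cite{S2} proved
that it collapses when $p$ is large with respect to $n$, without an explicit
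bound on $p$. His theorem could replace Proposition \ref{prop:compare} below if
one only wants to refute \eqref{eq:conj}. To have an explicit range of primes we
include a proof, based on the classical comparison of polynomial cochains of a
unipotent group with cochains of its Lie algebra.

Bounding the cohomology of a graded nilpotent Lie algebra from below by its
graded Euler characteristic is an idea of Deninger and Singhof \cite{DS}. The
link between truncated current algebras and Macdonald's constant term identities
goes back to Hanlon \cite{H}. The constant $\kappa$ was found by Sudler
\cite{Su}, in his study of the coefficients of $(1-z)\cdots(1-z^n)$.
\end{remark}

\subsection{}

Section \ref{sect:group} introduces the Lie algebra $L$ and recalls the result
of Lazard that we use. In section \ref{sect:compare} we compare the cohomology of
$S_n$ with that of $L$, and in section \ref{sect:exterior} we estimate the
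latter. Section \ref{sect:numbers} deals with the numbers $a_n$ and is
independent of the preceding ones. The inequalities \eqref{eq:main} and
\eqref{eq:false} are proved in section \ref{sect:proof}.

Throughout the text $n\ge2$, except in section \ref{sect:numbers}, and
$p>n+1$. Note that $p>n(n+1)/2$ implies $p>n+1$ for $n\ge2$.


\section{The stabilizer group and its Lie algebra}\label{sect:group}

\subsection{Notation}

Let $k=\F_{p^n}$, let $W$ be the ring of Witt vectors of $k$, and denote by
$\sigma$ the Frobenius automorphism of $k$ and of $W$. The maximal order $\cO$ of
the division algebra is generated over $W$ by an element $S$ with
\begin{equation*}
  S^n=p,\qquad Sw=\sigma(w)S\quad(w\in W).
\end{equation*}
Its radical is $J=S\cO$, and $J^n=p\cO$. We write $G=S_n=1+J$.

The quotient $N=J/J^{n+1}=J/pJ$ is an associative nilpotent $\F_p$-algebra of
dimension $n^2$. It is graded:
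\begin{equation*}
  N=\bigoplus_{i=1}^n kS^i,\qquad
  (aS^i)(bS^{i'})=a\,\sigma^i(b)\,S^{i+i'},
\end{equation*}
where $S^i=0$ for $i>n$. Put $N_k=N\otimes_{\F_p}k$, and let $L$ be the space
$N_k$ regarded as a Lie algebra over $k$ under the commutator. From now on all
cohomology has trivial coefficients in $k$; this does not change the dimensions.

\subsection{Grading by affine roots}\label{subsect:roots}

The algebra $k\otimes_{\F_p}k$ has primitive idempotents $\varepsilon_j$,
$j\in\Z/n$, determined by
$(a\otimes1)\varepsilon_j=(1\otimes\sigma^j(a))\varepsilon_j$. They satisfy
$\varepsilon_jS=S\varepsilon_{j+1}$. Hence the elements
\begin{equation*}
  e_{i,j}=\varepsilon_jS^i,\qquad 1\le i\le n,\quad j\in\Z/n,
\end{equation*}
form a basis of $N_k$, and
\begin{equation}\label{eq:mult}
  e_{i,j}\,e_{i',j'}=
  \begin{cases}
    e_{i+i',j},&\text{if }j'=j+i\text{ and }i+i'\le n,\\
    0,&\text{otherwise.}
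  \end{cases}
\end{equation}

Let $Q$ be the free abelian group with basis $\alpha_j$, $j\in\Z/n$; this is the
root lattice of the affine root system $A_{n-1}^{(1)}$. Put
$\delta=\sum_j\alpha_j$. The height $\height\beta$ of $\beta\in Q$ is the sum of
its coordinates, and $\beta\le\gamma$ means that all the coordinates of
$\gamma-\beta$ are non-negative. By \eqref{eq:mult}, the rule
\begin{equation*}
  \deg e_{i,j}=\alpha_j+\alpha_{j+1}+\dots+\alpha_{j+i-1}
\end{equation*}
defines a $Q$-grading on $N_k$ and on $L$. The corresponding grading by height
is the grading by powers of $S$. In a graded dual space, we give the dual of the
component of degree $\beta$ the same degree $\beta$.

For fixed $i$, each simple root $\alpha_l$ occurs in exactly $i$ of the degrees
$\deg e_{i,j}$. So the sum of all the degrees is $\frac{n(n+1)}2\delta$. As
$H^*(L)$ is the cohomology of the Chevalley--Eilenberg complex $\Lambda^*L^*$,
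we get
\begin{equation}\label{eq:range}
  H^*(L)_\beta=0\qquad\text{unless}\quad
  0\le\beta\le\tfrac{n(n+1)}2\,\delta .
\end{equation}

\subsection{Lazard's filtration}\label{subsect:lazard}

For $x\in J^i\setminus J^{i+1}$ put $\omega(1+x)=i/n$. Since $p>n+1$, we have
$1/n>1/(p-1)$ and
\begin{equation*}
  (1+x)^p\equiv1+px\pmod{J^{i+n+1}}.
\end{equation*}
Thus $\omega$ is a $p$-valuation on $G$ in the sense of Lazard. The graded Lie
algebra $\gr G$ is $\bigoplus_{i\ge1}J^i/J^{i+1}$ with the commutator bracket.
The $p$th power map acts on it as multiplication by $S^n$, and the cokernel of
this map is $N$.

Choose a homogeneous $\F_p$-basis $\xi_1,\dots,\xi_d$ of $N$, where $d=n^2$, and
let $w_l$ be the height of $\xi_l$. Lift $\xi_l$ to $x_l\in J^{w_l}$ and put
$g_l=1+x_l$. For $m\in\Z_{\ge0}^d$ write
\begin{equation*}
  b^m=(g_1-1)^{m_1}\cdots(g_d-1)^{m_d},\qquad
  \xi^m=\xi_1^{m_1}\cdots\xi_d^{m_d},\qquad
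  w(m)=\sum_lm_lw_l.
\end{equation*}
Here $b^m$ lies in the completed group algebra $k[[G]]$, and $\xi^m$ lies in the
universal enveloping algebra $U(L)$. We use the following theorem of Lazard,
reduced modulo $p$; see \cite[III.2.3]{L}, \cite[\S28]{Sch} and \cite{So}.

\begin{theorem}[Lazard]\label{th:lazard}
Every element of $k[[G]]$ is uniquely a convergent series $\sum_mc_mb^m$ with
$c_m\in k$. Let $I_w$ be the closed span of the $b^m$ with $w(m)\ge w$. The
$I_w$ are open ideals which do not depend on the choices made. They form a basis
of neighbourhoods of zero, and $I_vI_w\subset I_{v+w}$. There is a canonical
isomorphism of graded algebras
\begin{equation*}
  \bigoplus_{w\ge0}I_w/I_{w+1}\cong U(L),
\end{equation*}
which takes the class of $b^m$ to $\xi^m$.
\end{theorem}


\section{Comparison of group and Lie algebra cohomology}\label{sect:compare}

\subsection{Statement}

\begin{proposition}\label{prop:compare}
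For $p>n+1$ and all $s$ one has $\dim H^s(G)\le\dim H^s(L)$. If $p>n(n+1)/2$,
then equality holds.
\end{proposition}

The inequality comes from a filtration on the cochains of $G$. To get the
equality, we shall lift every class of $H^*(L)$ to a cocycle on $G$ given by a
polynomial.

\subsection{Filtration on cochains}\label{subsect:filtration}

For a Hopf algebra $C$ over $k$ with coproduct $\Delta$, let $\Omega(C)$ be the
cobar complex. Its terms are $\Omega^s(C)=C^{\otimes s}$, and the differential
of $c=c_1\otimes\dots\otimes c_s$ is
\begin{equation*}
  1\otimes c+\sum_{l=1}^s(-1)^l\,
  c_1\otimes\dots\otimes\Delta c_l\otimes\dots\otimes c_s
  +(-1)^{s+1}c\otimes1 .
\end{equation*}
It depends only on the coalgebra $C$ and the element $1$. If $C=U(L)^\vee$ is the
graded dual of $U(L)$, then $\Omega(C)$ is the graded dual of the bar complex,
and its cohomology is $H^*(L)$ with the $Q$-grading.

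Let $C(G)$ be the Hopf algebra of locally constant functions $G\to k$. Then
$\Omega(C(G))$ is the complex of continuous cochains of $G$. The space $C(G)$ is
the continuous dual of $k[[G]]$, and we let $F_wC(G)$ be the annihilator of
$I_{w+1}$. By Theorem \ref{th:lazard}, this is an increasing exhaustive
filtration of the coalgebra $C(G)$, with $F_{-1}=0$ and $1\in F_0$. Its
associated graded coalgebra is $U(L)^\vee$, graded by height.

The tensor product filtration on $\Omega(C(G))$ therefore consists of
subcomplexes $F_w$, and $F_w/F_{w-1}$ is the part of height $w$ in
$\Omega(U(L)^\vee)$. Writing $H^s(L)_w$ for the part of height $w$, we obtain
exact sequences
\begin{equation}\label{eq:les}
  \cdots\to H^s(F_{w-1})\to H^s(F_w)\to H^s(L)_w\to H^{s+1}(F_{w-1})\to\cdots
\end{equation}
Moreover, $H^s(G)$ is the direct limit of the spaces $H^s(F_w)$.

\subsection{Polynomial functions}

Let $R$ be the algebra of polynomial functions on $N_k$, with coordinates
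$t_{i,j}$ dual to the $e_{i,j}$. It is the coordinate ring of the unipotent
algebraic group $1+N_k$, so it is a Hopf algebra with
\begin{equation*}
  (\Delta f)(x,y)=f(x+y+xy).
\end{equation*}
It is $Q$-graded by $\deg t_{i,j}=\deg e_{i,j}$. Let $D$ be the graded dual of
$R$, which is an algebra.

An element $x\in N_k$ defines a functional $\iota(x)\in D$, the derivative at
the origin in the direction $x$. For $x_1,\dots,x_u\in N_k$ and $f\in R$, the
value of $\iota(x_1)\cdots\iota(x_u)$ on $f$ is the coefficient of
$s_1\cdots s_u$ in
\begin{equation}\label{eq:taylor}
  f\bigl((1+s_1x_1)\cdots(1+s_ux_u)-1\bigr).
\end{equation}
The case $u=2$ shows that $\iota$ preserves commutators. So it extends to a
homomorphism of $Q$-graded algebras $\iota\colon U(L)\to D$. Its transpose
$\iota^*\colon R\to U(L)^\vee$ is a map of graded coalgebras.

\begin{lemma}\label{l:small}
If all the coordinates of $\beta\in Q$ are less than $p$, then $\iota^*$ is
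bijective in degree $\beta$.
\end{lemma}

\begin{proof}
Order the basis $e_{i,j}$. Consider the families $m=(m_{i,j})$ of non-negative
integers with $\sum m_{i,j}\deg e_{i,j}=\beta$. They index both the basis of
ordered monomials $e^m$ of $U(L)_\beta$ and the basis of monomials $t^m$ of
$R_\beta$. Put $|m|=\sum m_{i,j}$.

The argument of $f$ in \eqref{eq:taylor} equals $\sum_ls_lx_l$ up to terms of
order at least two in the $s_l$. Hence $\iota(e^m)$ vanishes on $t^{m'}$ if
$|m'|>|m|$, and also if $|m'|=|m|$ and $m'\ne m$. Its value on $t^m$ is
$\prod m_{i,j}!$. The matrix of $\iota$ is thus triangular. Each $m_{i,j}$ is at
most the $j$th coordinate of $\beta$, so the diagonal entries are non-zero in
$k$.
\end{proof}

Reduction modulo $J^{n+1}$ is a continuous homomorphism
$G\to1+N\subset1+N_k$. Pulling functions back along it gives a map of Hopf
algebras $\varphi\colon R\to C(G)$.

\begin{lemma}\label{l:symbol}
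If $f\in R$ is homogeneous of height $w$, then $\varphi(f)\in F_wC(G)$, and the
class of $\varphi(f)$ in $F_wC(G)/F_{w-1}C(G)$ is $\iota^*(f)$.
\end{lemma}

\begin{proof}
For $g\in G$, let $[g]$ be the functional $f\mapsto\varphi(f)(g)$. It lies in the
completion of $D$ with respect to height, and $[gg']=[g][g']$.

The image of $x_l$ in $N$ is $\xi_l$ plus terms of greater height. So a
non-constant monomial in the $t_{i,j}$ of height at most $w_l$ vanishes at this
point, unless it is a single coordinate of height $w_l$. In that case it takes
the same value as at $\xi_l$. This means that $[g_l]-1$ equals $\iota(\xi_l)$ up
to terms of height greater than $w_l$.

Multiplying these relations, we see that the functional
$f\mapsto\langle\varphi(f),b^m\rangle$ equals $\iota(\xi^m)$ up to terms of
height greater than $w(m)$. For $f$ of height $w$, the pairing
$\langle\varphi(f),b^m\rangle$ is therefore zero when $w(m)>w$, and is
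$\iota^*(f)(\xi^m)$ when $w(m)=w$. By Theorem \ref{th:lazard}, this is the
assertion.
\end{proof}

\subsection{Proof of the Proposition}

From \eqref{eq:les} we have
\begin{equation}\label{eq:step}
  \dim H^s(F_w)\le\dim H^s(F_{w-1})+\dim H^s(L)_w .
\end{equation}
Since $H^*(L)_w=0$ for large $w$, the spaces $H^s(F_w)$ stabilize to $H^s(G)$.
Summing \eqref{eq:step} over $w$ gives the inequality.

Now let $p>n(n+1)/2$. Take a non-zero class in $H^s(L)_\beta$, represent it by a
cocycle $z\in\Omega^s(U(L)^\vee)_\beta$, and put $w=\height\beta$. By
\eqref{eq:range}, all the coordinates of $\beta$ are less than $p$. The part of
degree $\beta$ in a cobar complex involves only the components of degrees
$\gamma\le\beta$ of the coalgebra. Hence, by Lemma \ref{l:small}, $\iota^*$
induces an isomorphism of complexes
\begin{equation*}
  \Omega(R)_\beta\longrightarrow\Omega(U(L)^\vee)_\beta .
\end{equation*}
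Let $z'\in\Omega^s(R)_\beta$ be the cocycle which corresponds to $z$. Then
$\varphi(z')$ is a cocycle of $G$. By Lemma \ref{l:symbol} it lies in $F_w$, and
its class in $F_w/F_{w-1}$ is $z$.

Thus all the maps $H^s(F_w)\to H^s(L)_w$ in \eqref{eq:les} are surjective. The
connecting maps vanish, and \eqref{eq:step} is an equality for all $s$ and $w$.
\qed


\section{The exterior algebra of $L$}\label{sect:exterior}

\subsection{Graded Euler characteristic}

The differential of $\Lambda^*L^*$ preserves the $Q$-grading. Therefore, in the
group algebra of $Q$,
\begin{equation}\label{eq:euler}
  \sum_{s,\beta}(-1)^s\dim H^s(L)_\beta\;e^\beta
  =\prod_{i,j}\bigl(1-e^{\deg e_{i,j}}\bigr).
\end{equation}
In the variables $e^{\alpha_j}=y_j/y_{j+1}$ $(1\le j<n)$ and $e^\delta=q$, the
right-hand side is
\begin{equation*}
  (1-q)^n\prod_{1\le i<j\le n}(1-y_i/y_j)(1-qy_j/y_i).
\end{equation*}
The product over $i<j$ is Cherednik's kernel \cite{C} of type $A_{n-1}$, with
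multiplicity one.

Let us specialize $e^\beta\mapsto z^{\height\beta}$. There are $n$ basis vectors
of each height $1,\dots,n$, so \eqref{eq:euler} becomes
\begin{equation*}
  \sum_{s,w}(-1)^s\dim H^s(L)_w\;z^w=P_n(z)^n,
  \qquad P_n(z)=\prod_{i=1}^n(1-z^i).
\end{equation*}
The triangle inequality now gives

\begin{lemma}\label{l:euler}
For every complex number $z$ with $|z|=1$,
\begin{equation*}
  \dim H^*(L)\ge|P_n(z)|^n.
\end{equation*}
\end{lemma}

\subsection{Choice of a point on the circle}

For $0<x<2\pi$ and $0<a\le2\pi$, put
\begin{equation*}
  f(x)=\log\bigl|1-e^{\sqrt{-1}\,x}\bigr|=\log\Bigl(2\sin\frac x2\Bigr),
  \qquad \Phi(a)=\int_0^af(x)\,dx .
\end{equation*}
The function $f$ is concave, $f(2\pi-x)=f(x)$, and $\Phi(2\pi)=0$. From
$\log(\sin y/y)\le-y^2/6$, valid for $0<y<\pi$, we get
\begin{equation}\label{eq:f}
  f(x)\le\log x-\frac{x^2}{24}.
\end{equation}

\begin{lemma}\label{l:point}
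Let $0<a<2\pi$ and $\theta=a/(n+\frac12)$. Then
\begin{equation*}
  \log\bigl|P_n(e^{\sqrt{-1}\,\theta})\bigr|\ge
  \Bigl(n+\frac12\Bigr)\frac{\Phi(a)}a+\frac12+\frac12\log\frac{2n+1}a .
\end{equation*}
\end{lemma}

\begin{proof}
For $1\le i\le n$, the interval of length $\theta$ centred at $i\theta$ lies in
$(0,2\pi)$. By concavity, $f(i\theta)$ is at least the mean value of $f$ on this
interval. Adding these inequalities, we obtain
\begin{equation*}
  \sum_{i=1}^nf(i\theta)\ge\frac{\Phi(a)-\Phi(\theta/2)}\theta .
\end{equation*}
By \eqref{eq:f}, $\Phi(\theta/2)\le\frac\theta2\bigl(\log\frac\theta2-1\bigr)$.
It remains to substitute $\theta/2=a/(2n+1)$.
\end{proof}

We also need one numerical estimate.

\begin{lemma}\label{l:number}
For $a=2\pi-1.3$ one has $a<5$ and $\Phi(a)/a>0.1985$.
\end{lemma}

\begin{proof}
By the symmetry of $f$ and by \eqref{eq:f},
\begin{equation*}
  \Phi(a)=-\Phi(1.3)\ge1.3\,(1-\log1.3)+\frac{1.3^3}{72}>0.9589+0.0305=0.9894 .
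\end{equation*}
On the other hand, $a<4.9832$, and $4.9832\cdot0.1985<0.9892$.
\end{proof}

The function $\Phi(a)/a$ tends to $-\infty$ as $a\to0$ and vanishes at $2\pi$.
So its maximum $\kappa$ is attained inside $(0,2\pi)$, and $\kappa>0.1985$.

\subsection{Upper bound}

We use Kostant's theorem in positive characteristic \cite{PT,U}: over a field of
characteristic $p\ge n$, the cohomology with trivial coefficients of the Lie
algebra of strictly upper triangular $n\times n$ matrices has total dimension
$n!$.

\begin{lemma}\label{l:upper}
$\dim H^*(L)\le n!\,2^{n(n+1)/2}$.
\end{lemma}

\begin{proof}
The coefficient of $\alpha_0$ in $\deg e_{i,j}$ is $0$ or $1$. The $e_{i,j}$ with
coefficient $1$ therefore span an abelian ideal $\ab$, of dimension $n(n+1)/2$.
The remaining ones are the $e_{i,j}$ with $1\le j<j+i\le n$. By \eqref{eq:mult}
they multiply as the matrix units $E_{j,j+i}$. So $L/\ab$ is the Lie algebra $\n$
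of strictly upper triangular matrices.

The Hochschild--Serre spectral sequence gives
\begin{equation*}
  \dim H^*(L)\le\dim H^*(\n,\Lambda^*\ab^*).
\end{equation*}
Because of the grading by height, the $\n$-module $\Lambda^*\ab^*$ has a
filtration with $2^{n(n+1)/2}$ trivial one-dimensional quotients. Each of them
contributes at most $\dim H^*(\n)=n!$.
\end{proof}


\section{The conjectured numbers}\label{sect:numbers}

\subsection{Recurrence}

Comparing coefficients in \eqref{eq:A}, we get $a_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:rec}
  a_n=\sum_{m=1}^n\ \sum_{n_1+\dots+n_m=n-m}
  \frac{n!}{m!\,n_1!\cdots n_m!}\ \prod_{l=1}^ml^{\,n_l}a_{n_l},
\end{equation}
where the $n_l$ are non-negative integers. We compare $a_n$ with Cayley's numbers
$c_n=(n+1)^{n-1}$. Their exponential generating function $B(t)$ satisfies
\begin{equation*}
  B(t)=e^{tB(t)}=\sum_{m\ge0}\frac{t^m}{m!}B(t)^m .
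\end{equation*}
Hence $c_0=1$, and the $c_n$ obey the recurrence \eqref{eq:rec} with the factors
$l^{\,n_l}$ omitted.

\subsection{Estimates}

\begin{proposition}\label{prop:an}
The inequalities \eqref{eq:an} hold for all $n\ge0$.
\end{proposition}

\begin{proof}
We prove $a_n\le c_n3^{\binom n2/3}$ by induction on $n$, the case $n=0$ being
clear. Every positive integer $m$ satisfies $m\le3^{m/3}$. Indeed, this is true
for $m\le3$, and $(m+1)/m\le4/3<3^{1/3}$ for $m\ge3$. In each term of
\eqref{eq:rec} we therefore have
\begin{equation*}
  \prod_{l=1}^ml^{\,n_l}\le m^{n-m}\le3^{m(n-m)/3}.
\end{equation*}
We also have
\begin{equation*}
  m(n-m)+\sum_{l=1}^m\binom{n_l}2\le m(n-m)+\binom{n-m}2\le\binom n2 .
\end{equation*}
Together with the induction hypothesis, these inequalities give
\begin{equation*}
  \prod_{l=1}^ml^{\,n_l}a_{n_l}\le3^{\binom n2/3}\prod_{l=1}^mc_{n_l}.
\end{equation*}
Substitute this into \eqref{eq:rec} and use the recurrence for $c_n$. The upper
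bound follows.

For the lower bound, keep only the term of \eqref{eq:rec} with $m=3$ and
$n_1=n_2=0$. It gives $a_n\ge3^{n-3}a_{n-3}$ for $n\ge3$. The inequality
$a_n\ge3^{n(n-3)/6}$ holds for $n=0,1,2$, and
$n(n-3)-(n-3)(n-6)=6(n-3)$, so it holds for all $n$.
\end{proof}


\section{Proof of the rank estimates}\label{sect:proof}

\subsection{Growth of the rank}

\begin{theorem}\label{th:growth}
If $n\ge2$ and $p>n(n+1)/2$, then \eqref{eq:main} holds. The upper bound in
\eqref{eq:main} holds for all $p>n+1$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{prop:compare} and Lemma
\ref{l:upper}.

Let $p>n(n+1)/2$. Then $r(n,p)=\dim H^*(L)$ by Proposition \ref{prop:compare}.
By Lemmas \ref{l:euler} and \ref{l:point}, for every $a\in(0,2\pi)$
\begin{equation}\label{eq:lower}
  \frac1n\log r(n,p)\ge
  \Bigl(n+\frac12\Bigr)\frac{\Phi(a)}a+\frac12+\frac12\log\frac{2n+1}a .
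\end{equation}
Choose $a$ with $\Phi(a)/a=\kappa$. As $(2n+1)/a>n/\pi$, the right-hand side is
at least
\begin{equation*}
  \kappa n+\tfrac12\log n+\tfrac12(\kappa+1-\log\pi).
\end{equation*}
The last term is positive, because $\kappa>0.1985$ and $\log\pi<1.15$.
\end{proof}

\subsection{Salch's conjecture}

\begin{theorem}\label{th:false}
If $n\ge2$ and $p>n(n+1)/2$, then
\begin{equation}\label{eq:gap}
  \frac1n\log\frac{r(n,p)}{2^na_n}\ \ge\ 0.0153\,n-0.371-\frac12\log n .
\end{equation}
The right-hand side is positive for $n\ge200$. In particular, \eqref{eq:false}
holds and conjecture \eqref{eq:conj} is false.
\end{theorem}

\begin{proof}
Apply \eqref{eq:lower} with $a=2\pi-1.3$. By Lemma \ref{l:number},
\begin{align*}
  \frac1n\log r(n,p)
  &\ge0.1985\Bigl(n+\frac12\Bigr)+\frac12+\frac12\log\frac{2n}5\\
  &\ge0.1985\,n+0.14+\frac12\log n .
\end{align*}
By Proposition \ref{prop:an} and the inequality $(n+1)^{n-1}\le n^n$,
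\begin{align*}
  \frac1n\log(2^na_n)
  &\le\log2+\log n+\frac{\log3}6\,(n-1)\\
  &\le0.1832\,n+0.511+\log n .
\end{align*}
Subtracting gives \eqref{eq:gap}. At $n=200$ the right-hand side of
\eqref{eq:gap} exceeds $3.06-0.371-2.65>0$, and it increases for $n\ge200$.
\end{proof}

\subsection{Individual degrees}

The group $k^\times$ of Teichm\"uller representatives acts on $S_n$ by
conjugation. The resulting decomposition of $H^*(S_n,k)$ by characters
corresponds to the internal grading used in topology. The rate of growth in
Theorem \ref{th:growth} is already reached in a single bidegree.

\begin{corollary}
If $n\ge2$ and $p>n(n+1)/2$, then there are $s$ and a character $\chi$ of
$k^\times$ such that the $\chi$-isotypic part of $H^s(S_n,k)$ has dimension at
least
\begin{equation*}
  \frac{n^{n/2}e^{\kappa n^2}}{(n^2+1)(2n-1)^n}=e^{\kappa n^2-O(n\log n)} .
\end{equation*}
\end{corollary}

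\begin{proof}
The filtration of \ref{subsect:filtration} is stable under $k^\times$. By
\eqref{eq:les}, every character occurring in $H^*(G)$ occurs in $\Lambda^*L^*$.
An element $u\in k^\times$ multiplies $e_{i,j}$ by
$\sigma^j(u)/\sigma^{j+i}(u)$. So these characters have the form
$\prod_j\sigma^j(u)^{m_j}$ with $|m_j|\le n-1$, and there are at most $(2n-1)^n$
of them. Finally, $H^s(G)=0$ for $s>n^2$ by Proposition \ref{prop:compare}. Now
apply Theorem \ref{th:growth}.
\end{proof}

\begin{remark}
Let $\cO\subset M_n(\Z_p)$ be the order of matrices which are upper triangular
modulo $p$, and let $J$ be its radical. Then again $J^n=p\cO$, and $J/J^{n+1}$
has a basis with the multiplication table \eqref{eq:mult}. Sections
\ref{subsect:roots}--\ref{sect:exterior} apply with this basis. Hence the
estimates \eqref{eq:main} also hold for the pro-$p$ Iwahori subgroup $1+J$ of
$GL_n(\Z_p)$.
\end{remark}

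\begin{remark}
Three questions are not answered here. We do not find the least height at which
\eqref{eq:conj} fails; it may be far below $200$. We do not prove the lower
bound in \eqref{eq:main} for primes $n+1<p\le n(n+1)/2$. Lastly, we do not
decide whether $n^{-2}\log r(n,p)$ has a limit at large primes. By
\eqref{eq:main}, its limit points lie between $\kappa$ and
$\frac12\log2=0.3465\ldots$
\end{remark}


\end{document}
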